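# GLOBAL FIRST INTEGRALS OF TODA FLOWS ON NON-GENERIC COADJOINT ORBITS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** The open Toda chain is a Lax equation for a tridiagonal matrix [F], whose eigenvalues form a complete set of integrals [Mo]. Its phase space is a coadjoint orbit of a Borel subgroup $B$, and the same Hamiltonians define flows on all the other orbits [K1], [RSTS], [Sy]. On a large orbit the spectral invariants are too few for Liouville integrability. Deift, Li, Nanda and Tomei [DLNT] found the missing integrals for generic orbits in $sl(n)$. Gekhtman and Shapiro [GS] did so for generic orbits in every simple Lie algebra, and pointed to the question of the remaining orbits. Later work gave non-commutative families and symmetries on generic leaves [CS], [CST], their Poisson–Lie analogues [RS], and results for special non-generic systems [DSV]. A survey is [KS].

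The integrals of [DLNT] and [GS] have no poles on the orbit. This paper studies integrals with that property. We strengthen the conclusion of [GS], extend it to two large classes of non-generic orbits, and show that it fails on some orbit, even locally and for real-analytic functions.

By *the Toda flows* we mean the flows of all Chevalley invariants. *The Toda flow* is that of $H(x)=\frac12\langle x,x\rangle$. Call an orbit *dominant* if it carries a nonzero polynomial semi-invariant of nonzero dominant weight (Definition 3.1). Every generic orbit is dominant. Our main results are the following three theorems.

**Theorem 1.1.** *Let $\mathfrak g$ be a real semisimple Lie algebra and $O$ a dominant orbit of dimension $2n$ in the symmetric realization. Then $H$ is a member of a global real-analytic system of canonical coordinates $(\tau,H,q_1,p_1,\dots,q_{n-1},p_{n-1})$ on $O$. Thus the integrals $H,p_1,\dots,p_{n-1}$ are in involution and independent at every point, and the $2n-1$ integrals $H,q_i,p_i$ separate the trajectories of the Toda flow.*

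**Theorem 1.2.** *Let $\mathfrak g$ be a complex simple Lie algebra and $O$ an orbit whose stabilizer contains no torus of positive dimension. In both the Kostant and the symmetric realizations, the Toda flows on $O$ have $\frac12\dim O$ independent integrals in involution that are regular functions on all of $O$.*

**Theorem 1.3.** *In $sl(30)$ there is an orbit $O$ of dimension $320$, whose stabilizer has a one-dimensional maximal torus, with the following property. Let $F_1,\dots,F_d$ be independent functions commuting with all Chevalley invariants, and let $2\rho$ be the generic rank of the matrix $(\{F_i,F_j\})$. Then*
$$d-\rho\le 159$$
*in each of two cases:*

1. *the $F_i$ are real-analytic near a certain point $x^0$ of the real symmetric realization;*
2. *the $F_i$ are holomorphic on the Kostant realization of $O$.*

A Liouville family has $d-\rho=160$, and so does a family that is complete in the non-commutative sense of [GS, Definition 5.1]. So on this orbit the Toda flows are not analytically integrable in either sense. In particular, Theorem 1.2 becomes false if a torus of dimension one is allowed.

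**1.2.** For $sl(n)$ the hypotheses are easy to describe. An orbit of symmetric matrices is dominant if the corner entry $x_{n1}$ is nonzero. More generally, it is dominant if it consists of band matrices whose outermost diagonal has no zero entry. The stabilizer contains a torus exactly when some matrix of the orbit is a direct sum with respect to a splitting of the basis into two subsets. Theorem 1.2 therefore covers all indecomposable orbits, with no need to classify them.

Outside the types $A_r$ $(r\ge2)$, $D_{2k+1}$ and $E_6$, generic orbits have finite stabilizers [GS, Theorem 3.1]. In those cases Theorem 1.2 contains the main theorem of [GS].

The orbit of Theorem 1.3 is dominant. On it the Toda flow has global analytic canonical coordinates, although no complete analytic family commutes with all the higher Toda flows.

We do not classify the integrable orbits. The integrals of Theorem 1.1 are not claimed to be algebraic, and Theorem 1.3 says nothing about integrals with poles. Whether the single Toda flow is real-analytically integrable on every orbit is left open.

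**1.3.** Obtaining integrals from scattering is a classical idea [Mo], [GZ], and maximal superintegrability of the tridiagonal lattice is known [ADS]. Theorem 1.1 uses a cross-section at finite time, together with the canonical coordinates on solvable orbits from [ABCD].

Theorem 1.2 starts from the shift of argument [MiFo] and passes to limits of commutative subalgebras, a device going back to Vinberg [V]. Related results are [VY], on commuting functions on coadjoint orbits, and [D], on Slodowy slices. Neither concerns integrals of the Toda flows.

The subgroup behind Theorem 1.3 is of the kind used by Nagata [N]. The computation with it was suggested by the absence of regular functions on moduli spaces of connections with four poles [AL].

Section 2 relates first integrals to $B$-invariant functions. Theorems 1.1 and 1.2 are proved in sections 3 and 4. Section 5 establishes a rigidity property of a subgroup of $SL(2)^5$, section 6 builds an orbit from this subgroup, and section 7 proves Theorem 1.3.

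## 2. Notations and Preliminaries

**2.1.** Except in section 3, $\mathfrak g$ is a complex simple Lie algebra of rank $r$ with an invariant form $\langle\ ,\ \rangle$. We write $\mathfrak b=\mathfrak h+\mathfrak n$ for a Borel subalgebra, $B=TN$ for its subgroup in the adjoint group, and $\mathfrak b_-,\mathfrak n_-$ for the opposite subalgebras. Put
$$\omega_x(y,y')=\langle x,[y,y']\rangle .$$
An element $x$ is *regular* if its centralizer $\mathfrak g_x$ has dimension $r$. In that case the gradients of the Chevalley invariants $I_1,\dots,I_r$ form a basis of $\mathfrak g_x$ [K2], and the maximal $\omega_x$-isotropic subspaces of $\mathfrak g$ have dimension $\dim\mathfrak b$.

We realize $\mathfrak b^*=\mathfrak g/\mathfrak n$ as an affine subspace $S\subset\mathfrak g$ in two ways.

- *Kostant realization:* $S=\epsilon+\mathfrak b_-$, where $\epsilon$ is the sum of the simple root vectors, and $\mathfrak l=\mathfrak n_-$.
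- *Symmetric realization:* $S=\mathfrak p$ and $\mathfrak l=\mathfrak k$, where $\mathfrak g=\mathfrak k+\mathfrak p$ is the complexified Cartan decomposition of the split form.

In both cases $S$ is a translate of $\mathfrak l^\perp$, and $[\mathfrak l,S]\subset\mathfrak l^\perp$. Moreover $\mathfrak g_x\cap\mathfrak l=0$ for regular $x\in S$. In the first case this is Kostant's result, and all points of $S$ are regular [K1], [K2]. In the second it holds because $\nabla I_j(x)\in\mathfrak p$.

Let $\pi$ be the projection onto $\mathfrak b$ along $\mathfrak l$. The Poisson bracket on $S$ is
$$\{F,F'\}(x)=\omega_x(\pi\nabla F,\pi\nabla F'),\tag{2.1}$$
and the flow of an invariant $I$ is $\dot x=[\pi\nabla I,x]$.

**2.2.** For a coadjoint orbit $O\subset S$ put $\tilde O=O+\mathfrak n$. This $\operatorname{Ad}_B$-stable variety does not depend on the realization, and
$$T_x\tilde O=[\mathfrak b,x]+\mathfrak n .\tag{2.2}$$
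A holomorphic function $F$ on an open subset of $\tilde O$ is $\mathfrak b$-invariant if $\omega_x(\mathfrak b,\nabla F)=0$. Here the gradient is that of any local extension to $\mathfrak g$, and is defined up to an element of $\mathfrak b$. For two such functions
$$\{F,F'\}^\sim(x)=\omega_x(\nabla F,\nabla F')$$
is well defined and $\mathfrak b$-invariant. The first part of the next lemma is the usual Adler–Kostant–Symes argument.

**Lemma 2.1.**

1. *The restrictions of $\mathfrak b$-invariant functions to $O$ satisfy $\{F,F'\}=-\{F,F'\}^\sim$. In particular, they commute with all $I_j$.*
2. *The map $a:B\times O\to\tilde O$, $a(b,x)=\operatorname{Ad}_bx$, is a submersion wherever $x$ is regular. If $F$ commutes with all $I_j$, then $(b,x)\mapsto F(x)$ is locally constant on the fibers of $a$ at such points.*
3. *The germ of such an $F$ at a regular point of $O$ extends uniquely to a $\mathfrak b$-invariant germ on $\tilde O$.*

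*Proof.* (1) Let $y=\nabla F$ and $y'=\nabla F'$. Since $\mathfrak l$ is isotropic,
$$0=\omega_x(y-\pi y,\,y'-\pi y')=\omega_x(y,y')+\omega_x(\pi y,\pi y').$$
Also $\nabla I_j\in\mathfrak g_x=\ker\omega_x$.

(2) A vector $y$ orthogonal to $[\mathfrak b,x]+\mathfrak l^\perp$ lies in $\mathfrak l$ and satisfies $[y,x]\in\mathfrak n\cap\mathfrak l^\perp=0$. Hence $y=0$, and $[\mathfrak b,x]+\mathfrak l^\perp=\mathfrak g$. Intersecting with $T_x\tilde O$ gives $[\mathfrak b,x]+T_xO=T_x\tilde O$.

The kernel of $da$ at $(1,x)$ thus has dimension $r$. It is spanned by the independent vectors $(\pi\nabla I_j,-[\pi\nabla I_j,x])$, and these annihilate $F$.

(3) follows from (2). $\square$

## 3. Global Canonical Coordinates

**3.1.** In this section $\mathfrak g=\mathfrak k+\mathfrak p$ is real semisimple, with Killing form $\langle\ ,\ \rangle$ and Iwasawa decomposition $\mathfrak g=\mathfrak k+\mathfrak a+\mathfrak n$. We put $\mathfrak b=\mathfrak a+\mathfrak n$ and $B=AN$. The bracket on $\mathfrak p\simeq\mathfrak b^*$ is again (2.1), with $\mathfrak l=\mathfrak k$, and the Toda flow is $\dot x=[\pi x,x]$. It preserves $|x|$ and is given by the action of $B$, so it is complete on every orbit.

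Write $x=x_0+\sum_{\alpha>0}x_\alpha$, where $x_0\in\mathfrak a$ and $x_\alpha\in\mathfrak p\cap(\mathfrak g_\alpha+\mathfrak g_{-\alpha})$. Elements of $\mathfrak b$ are viewed as linear functions on $\mathfrak p$.

**Definition 3.1.** An orbit $O$ is *dominant* if there are a polynomial $u$ on $\mathfrak p$, not identically zero on $O$, and a nonzero $\nu\in\mathfrak a$ with $\alpha(\nu)\ge0$ for all $\alpha>0$, such that
$$\{y,u\}=\langle\nu,y\rangle\,u\quad\text{on }O\quad\text{for all }y\in\mathfrak b.\tag{3.1}$$

For instance, $u$ may be a root vector of a highest restricted root, provided that it does not vanish on $O$. This covers the generic orbits. For band matrices in $sl(n)$ one takes $u=\prod_i x_{i+k,i}$, the product along the outermost diagonal. Its weight is the sum of the fundamental weights with indices $k$ and $n-k$.

By (3.1), $u$ transforms by a character of $B$, so it has no zeros on $O$. Put $P(x)=\langle\nu,x\rangle$. The Hamiltonian flow of $P$ fixes $x_0$ and multiplies $x_\alpha$ by $e^{-t\alpha(\nu)}$. Along the Toda flow,
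$$\dot P=\sum_{\alpha>0}\alpha(\nu)|x_\alpha|^2,\qquad \dot u=-Pu .\tag{3.2}$$

**Lemma 3.1.** *Every trajectory in $O$ crosses the hypersurface $\Xi=\{x\in O:P(x)=0\}$ exactly once, and does so transversally.*

*Proof.* Suppose that $\dot P$ vanishes at a point of the closure $\overline O$. Then so does the Hamiltonian vector field of $P$. Since $\{P,u\}=|\nu|^2u$ on $\overline O$, the function $u$ vanishes at that point. In particular $\dot P>0$ on $O$, which gives uniqueness and transversality.

Suppose that $P<0$ along a whole trajectory. Then $|u|$ increases. As $P$ is increasing and bounded, $\dot P\to0$ along some sequence of times tending to $+\infty$. The trajectory is bounded, so we obtain a point of $\overline O$ with $\dot P=0$ and $u\ne0$, which is impossible. The case $P>0$ is excluded in the same way, with time reversed. $\square$

**3.2.** Put $s=|\nu|^{-2}\log|u|$, so that $\{P,s\}=1$. Then $R=\{x\in O:P=s=0\}$ is a symplectic submanifold of dimension $2n-2$.

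**Lemma 3.2.** *$R$ has global real-analytic canonical coordinates.*

*Proof.* By (3.1), the Hamiltonian vector field of $s$ is a constant multiple of $\nu$. So for $x\in O$ there is $y\in\mathfrak b$ with $\operatorname{ad}^*_yx=\nu$. As $\nu$ is fixed by the coadjoint action, $\exp(ty)$ sends $x$ to $x+t\nu$. Thus $O$ is a union of lines parallel to $\nu$. On each of them $s$ is constant and $P$ is a coordinate.

Let $B_1\subset B$ be the subgroup with Lie algebra $\mathfrak b_1=\{y\in\mathfrak b:\langle\nu,y\rangle=0\}$. Since $B=B_1\exp(\mathbb R\nu)$, it acts transitively on $\{s=0\}$. The restriction map $\mathfrak b^*\to\mathfrak b_1^*$ sends this level set onto a coadjoint orbit $O_1$ of $B_1$, and its fibers are the above lines. It pulls the symplectic form of $O_1$ back to the restriction of that of $O$. Hence it is a symplectic isomorphism $R\to O_1$.

The group $B_1$ is simply connected and completely solvable. Every coadjoint orbit of such a group has global analytic canonical coordinates [ABCD]. $\square$

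*Proof of Theorem 1.1.* The flow of $P$ changes $s$ at unit rate, so it identifies $\Xi$ with $\mathbb R\times R$. Its lines are the characteristics of $\Xi$. Extend the coordinates $q_i,p_i$ of Lemma 3.2 to $\Xi$ as constants along these lines. The symplectic form then restricts on $\Xi$ to $\sum dq_i\wedge dp_i$.

Since $\{P,H\}>0$, the derivative of $H$ along these lines never vanishes. Therefore $(H,q,p)$ is an analytic diffeomorphism of $\Xi$ onto an open subset of $\mathbb R^{2n-1}$.

By Lemma 3.1, the Toda flow defines an analytic diffeomorphism $\mathbb R\times\Xi\to O$. Let $\tau$ be the coordinate on the first factor, and extend $q_i,p_i$ as first integrals. The flow is Hamiltonian, so in these coordinates the symplectic form is $d\tau\wedge dH+\sum dq_i\wedge dp_i$. $\square$

## 4. Reduction by Unipotent Subgroups

**4.1.** Let $O$ satisfy the hypothesis of Theorem 1.2, and let $\dim O=2n$. A closed subgroup of $B$ is the semidirect product of its unipotent part with a diagonalizable group, and the latter is conjugate to a subgroup of $T$. We can therefore choose a point $\xi$ of the orbit whose stabilizer is
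$$B_\xi=\Gamma\ltimes\exp\mathfrak b_\xi,\qquad \Gamma\subset T\text{ finite},\quad\mathfrak b_\xi\subset\mathfrak n .$$
We represent $\xi$ by an element of $\mathfrak b_-$, which is then fixed by $\Gamma$. Fix a complete flag $\mathfrak n_1\subset\mathfrak n_2\subset\dots\subset\mathfrak n$ of $B$-stable ideals.

**Lemma 4.1.** *There is a $\Gamma$-stable subalgebra $\mathfrak m\subset\mathfrak n$, with group $M$, such that*
$$\omega_\xi(\mathfrak m,\mathfrak m)=0,\qquad\dim\mathfrak m=\dim\mathfrak b-n,\qquad\mathfrak b_\xi\subset\mathfrak m,\qquad \xi+\mathfrak m^\perp=\operatorname{Ad}_M(\xi+\mathfrak n).$$

*Proof.* Denote by $L^\omega$ the $\omega_\xi$-orthogonal complement in $\mathfrak b$ of a subspace $L$. Then $\mathfrak n^\omega$ is the Lie algebra of the stabilizer of $\xi|_{\mathfrak n}$.

If $\mathfrak n^\omega\not\subset\mathfrak n$, this stabilizer contains a torus, which after conjugation lies in $T$. But $T$ acts trivially on the first summand of $\mathfrak b^*=\mathfrak h^*\oplus\mathfrak n^*$. The torus would then fix a point of $O$. Hence $\mathfrak n^\omega\subset\mathfrak n$.

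Let $\mathfrak m$ be the sum of the kernels of the forms $\omega_\xi|_{\mathfrak n_j}$. It is $\Gamma$-stable. By Vergne's theorem [Dx, 1.12] it is a subalgebra and a maximal isotropic subspace of $\mathfrak n$. It contains $\mathfrak n^\omega$, so
$$\mathfrak m^\omega\subset\mathfrak n^{\omega\omega}=\mathfrak n+\mathfrak b_\xi=\mathfrak n .$$
Thus $\mathfrak m$ is maximal isotropic in $\mathfrak b$, which gives the first three statements.

The $M$-orbit of $\xi$ in $(\xi+\mathfrak m^\perp)/\mathfrak n$ has dimension $n$, so it is open. It is also closed, because $M$ is unipotent. $\square$

**4.2.** We need an elementary fact about initial coefficients.

**Lemma 4.2.** *Let $A\subset\mathbb C[z,w_1,\dots,w_k]$ be a subalgebra containing $z$. Let $A^+$ (resp. $A^-$) consist of $0$ and the coefficients of the highest (resp. lowest) power of $z$ in elements of $A$. Then $A^\pm$ are subalgebras of $\mathbb C[w]$, and $\operatorname{trdeg}A^\pm\ge\operatorname{trdeg}A-1$.*

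*Proof.* Multiplication by $z$ aligns the relevant powers in any two elements, so $A^\pm$ are subalgebras. Order the monomials lexicographically, starting with $\pm\deg_z$.

For any subalgebra, the rank $\ell$ of the lattice generated by the leading exponents equals the transcendence degree $d$. Indeed, elements with linearly independent exponents are algebraically independent, so $\ell\le d$. Conversely, the polynomials of degree at most $N$ in $d$ independent elements form a space of dimension $\binom{N+d}{d}$. This space has that many distinct leading exponents, all of size $O(N)$. Hence $d\le\ell$.

The leading exponents of $A^\pm$ are those of $A$ with the first coordinate deleted, and the lemma follows. $\square$

For a subalgebra $\mathfrak m\subset\mathfrak n$ with $\omega_\xi(\mathfrak m,\mathfrak m)=0$, put
$$\mathcal R(\mathfrak m)=\mathbb C[\xi+\mathfrak m^\perp]^M .$$
This is a Poisson algebra under $\omega_x(\nabla F,\nabla F')$, the gradients being those of arbitrary extensions.

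**Proposition 4.1.** *If $\mathfrak m$ is $\Gamma$-stable, then $\mathcal R(\mathfrak m)$ contains a $\Gamma$-stable Poisson commutative subalgebra of transcendence degree at least $\dim\mathfrak b-\dim\mathfrak m$.*

*Proof.* We use induction on $\dim\mathfrak m$. For $\mathfrak m=0$, take the algebra generated by the coefficients of the polynomials $I_j(x+\lambda h)$ in $\lambda$, with $h\in\mathfrak h$ regular. It is commutative, $T$-invariant, and of transcendence degree $\dim\mathfrak b$ [MiFo].

For $\mathfrak m\ne0$, one of the intersections $\mathfrak m'=\mathfrak m\cap\mathfrak n_j$ is a $\Gamma$-stable ideal of codimension one in $\mathfrak m$. Choose a $\Gamma$-eigenvector $e\in\mathfrak m\setminus\mathfrak m'$ and put $z(x)=\langle e,x-\xi\rangle$. This is an affine coordinate on $\xi+\mathfrak m'^\perp$, with zero set $\xi+\mathfrak m^\perp$. It is a $\Gamma$-eigenvector and lies in $\mathcal R(\mathfrak m')$. The derivation $D=\{z,\cdot\}$ is the action of $e$, so it is locally nilpotent.

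Let $A\subset\mathcal R(\mathfrak m')$ be $\Gamma$-stable and commutative, of transcendence degree $k$. We modify it in three steps.

*Step 1.* Let $t$ be a central indeterminate and put $\tilde A=e^{tD}(A[t])\subset\mathcal R(\mathfrak m')[t]$. This algebra is commutative, contains $t$, and has transcendence degree $k+1$. Let $A_1$ be its algebra of highest coefficients in $t$. Then $A_1$ is commutative, and $\operatorname{trdeg}A_1\ge k$ by Lemma 4.2.

The algebra $\tilde A$ is stable under $D-\partial_t$, so $A_1$ is stable under $D$. If we let $\Gamma$ act on $t$ by the character inverse to that of $z$, then $\Gamma$ commutes with $e^{tD}$. Hence $A_1$ is $\Gamma$-stable.

*Step 2.* Let $A_2$ be generated by $z$ and $A_1\cap\ker D$. It is commutative, $\Gamma$-stable and contained in $\ker D$. We claim that $\operatorname{trdeg}A_2\ge k$. This is clear if $DA_1=0$.

Otherwise $A_1\cap\ker D$ has transcendence degree $\operatorname{trdeg}A_1-1$, since $D$ is locally nilpotent. Choose $f\in A_1$ with $Df\neq0$. The derivation $\{f,\cdot\}$ annihilates $A_1\cap\ker D$ but not $z$. So $z$ is transcendental over this algebra, and the claim follows.

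*Step 3.* Write each nonzero element of $A_2$ as $z^jf$, with $f$ not divisible by $z$. The polynomials $f$ are $M$-invariant. They commute with each other, because they commute with $z$. Their restrictions to $\{z=0\}$, together with $0$, form the algebra $A_2^-$. This is a $\Gamma$-stable commutative subalgebra of $\mathcal R(\mathfrak m)$, of transcendence degree at least $k-1$ by Lemma 4.2. $\square$

*Proof of Theorem 1.2.* Apply Proposition 4.1 to the subalgebra of Lemma 4.1. Taking invariants of the finite group $\Gamma$ does not change the transcendence degree. We obtain $n$ independent commuting $\Gamma M$-invariant polynomials on $\xi+\mathfrak m^\perp$.

Their restrictions to $\xi+\mathfrak n$ are $B_\xi$-invariant. They therefore extend to regular $B$-invariant functions $F_1,\dots,F_n$ on $\tilde O=B\times^{B_\xi}(\xi+\mathfrak n)$. By Lemma 4.1, the extensions agree with the original polynomials on $\xi+\mathfrak m^\perp$.

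The invariant functions $\{F_i,F_j\}^\sim$ vanish on $\xi+\mathfrak n$, hence on $\tilde O$. By Lemma 2.1(1), the restrictions of the $F_i$ to $O$ commute with each other and with the Chevalley invariants.

By Lemma 2.1(2), they are independent as soon as $O$ contains a regular element. This is automatic in the Kostant realization. In the symmetric one, $\mathfrak h\subset\mathfrak m^\perp$ shows that $O$ contains a translate of $\mathfrak h$, and a translate of $\mathfrak h$ contains regular elements. $\square$

## 5. Invariants of a Subgroup of $SL(2)^5$

**5.1.** Fix distinct real numbers $z_1,\dots,z_5$, and put $\delta_i=\prod_{j\ne i}(z_i-z_j)^{-1}$. Recall that $\sum\delta_iz_i^k=0$ for $0\le k\le3$.

Let $G_0=SL(2)^5$, with Lie algebra $\mathfrak g_0$. Let $\mathfrak m_0\subset\mathfrak g_0$ be the four-dimensional subalgebra of elements
$$\left(\begin{pmatrix}\alpha&f(z_i)\\0&-\alpha\end{pmatrix}\right)_{i=1}^5,\qquad\alpha\in\mathbb C,\quad f\text{ a polynomial of degree}\le2,\tag{5.1}$$
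and let $M_0$ be the corresponding connected group.

Write $x\in\mathfrak g_0$ as $x_i=\begin{pmatrix}a_i&b_i\\c_i&-a_i\end{pmatrix}$. The orthogonal complement $\mathfrak m_0^\perp\subset\mathfrak g_0$ is given by the conditions
$$\sum a_i=0,\qquad c_i=\delta_i(\gamma-\beta z_i)\ \text{ for some }\beta,\gamma .$$
We call $x\in\mathfrak m_0^\perp$ *general* if $\beta$, all $c_i$ and all $\det x_i$ are nonzero.

**Proposition 5.1.** *Let $W$ be a finite-dimensional $G_0$-module and $F$ an $M_0$-invariant polynomial on $\mathfrak m_0^\perp\times W$. Let $x$ be general, and let $y\in\mathfrak g_0$ satisfy $[y,x]\in\mathfrak m_0^\perp$. Then for every $w\in W$ the derivative of $F$ at $(x,w)$ along $([y,x],yw)$ is zero.*

**5.2.** *Proof.* Write $x=\operatorname{Ad}_{g^0}\Lambda$, where $\Lambda_i=\operatorname{diag}(\lambda_i,-\lambda_i)$ and $\lambda_i\ne0$. Put $w^0=(g^0)^{-1}w$ and
$$Z=\{g\in G_0:\operatorname{Ad}_g\Lambda\in\mathfrak m_0^\perp\},\qquad\Psi(g)=F(\operatorname{Ad}_g\Lambda,\,gw^0).$$
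Since all $c_i\ne0$, no nonzero element of $\mathfrak m_0$ commutes with $x$. So $Z$ is smooth at $g^0$, and its tangent vectors there are the $yg^0$ with $[y,x]\in\mathfrak m_0^\perp$. It suffices to show that $\Psi$ is constant near $g^0$.

Let
$$u^+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad u^-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad h(\kappa)=\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix},\quad\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The function $\Psi$ is left $M_0$-invariant, and the diagonal torus $T_0\subset G_0$ acts on $Z$ on the right. Decomposing $\Psi$ into eigenfunctions, we may assume that right multiplication by $(h(\kappa_i))_i$ multiplies it by $\prod\kappa_i^{\mu_i}$. Put $\bar\mu=\sum\mu_i$ and $\bar\lambda=\sum\lambda_i$.

For $(q,p)\in\mathbb C^2$ define $g(q,p)=(u^+(t_i)u^-(s_i))_i$ by
$$s_i=\frac{\delta_i(q-z_i)}{2\lambda_i},\qquad\sum\delta_it_i=p,\qquad\sum\delta_iz_it_i=qp+\bar\lambda .\tag{5.2}$$
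For $\operatorname{Ad}_{g(q,p)}\Lambda$ one has $c_i=2\lambda_is_i$ and $a_i=\lambda_i+t_ic_i$, so $g(q,p)\in Z$. The vector $(t_i)$ is determined up to a vector $(f(z_i))$ with $\deg f\le2$, and this ambiguity is absorbed by $M_0$. Hence $\psi(q,p)=\Psi(g(q,p))$ is a well-defined polynomial.

Every $g$ for which $\operatorname{Ad}_g\Lambda$ is general lies in some $M_0\,g(q,p)\,T_0$. So it is enough to prove that if $\psi\ne0$, then $\mu=0$ and $\psi$ is constant. Let $\psi_k(q)p^k$ be the leading term of $\psi$ in $p$. We estimate the degree of $\psi_k$ from both sides.

*The points $q=z_j$.* Put $\zeta=q-z_j$, and apply to the $j$-th factor the identity
$$u^+(t)u^-(s)=u^+(t+s^{-1})\,u^-(-s)\,\sigma\,h(s).$$
After $t_j$ is replaced by $t_j+s_j^{-1}$, the two sums in (5.2) become
$$p'=p+2\lambda_j/\zeta\qquad\text{and}\qquad qp'+\bar\lambda-2\lambda_j .$$
It follows that $\zeta^{-\mu_j}\psi$ is a polynomial in $\zeta$ and $p'$.

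Write $\psi=\sum_{l\in\mathbb Z}\zeta^lR_l(\zeta p)$, with polynomials $R_l(X)$. Since $\psi$ is a polynomial in $\zeta$ and $p$, the polynomial $R_l$ is divisible by $X^{\max(0,-l)}$. Since $\zeta p'=\zeta p+2\lambda_j$, it is also divisible by $(X+2\lambda_j)^{\max(0,\mu_j-l)}$. As $\lambda_j\ne0$, every nonzero $R_l$ satisfies
$$\deg R_l\ge\max(0,-l)+\max(0,\mu_j-l)\ge\mu_j-2l .\tag{5.3}$$
The monomials of $\psi_k$ in the variable $\zeta$ are the $\zeta^{l+k}$ with $\deg R_l=k$. By (5.3),
$$\operatorname{ord}_{z_j}\psi_k\ge\tfrac12(k+\mu_j),\qquad\text{and}\qquad\operatorname{ord}_{z_j}\psi_k\ge\max(0,\mu_j)\ \text{ if }k=0 .\tag{5.4}$$

*The point $q=\infty$.* Multiply $g(q,p)$ on the left by $(h(\kappa),\dots,h(\kappa))\in M_0$, where $\kappa^2=q$, and use
$$h(\kappa)u^+(t)u^-(s)=u^+(qt)\,u^-(s/q)\,h(\kappa).$$
Put $\tilde q=1/q$ and $\tilde p=q^2p+q\bar\lambda$. The new parameters $s_i/q$ are linear in $\tilde q$, and the two sums in (5.2) become $\tilde q\tilde p-\bar\lambda$ and $\tilde p$. Hence $\kappa^{-\bar\mu}\psi$ is a polynomial in $\tilde q$ and $\tilde p$. This gives
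$$\deg\psi_k\le2k+\tfrac12\bar\mu .\tag{5.5}$$

Summing the first inequality of (5.4) over the five points and comparing with (5.5), we get $\frac52k\le2k$. So $k=0$. The second inequality of (5.4) now gives
$$\sum_j\max(0,\mu_j)\le\deg\psi\le\tfrac12\sum_j\mu_j .$$
This forces $\mu=0$ and $\deg\psi=0$. $\square$

## 6. Example: An Orbit in $sl(30)$

**6.1.** Let $V=\mathbb C^{10}$, with orthonormal basis $e_1,f_1,\dots,e_5,f_5$. The $i$-th factor of $G_0$ acts on the span of $e_i,f_i$. Put $e^{(k)}=\sum z_i^ke_i$ and $f^{(k)}=\sum z_i^kf_i$. Let $\mathfrak b_1,\mathfrak b_2,\mathfrak b_3\subset gl(V)$ be the algebras of upper triangular operators in the ordered bases
$$\begin{aligned}
&e_1,f_1,e_2,f_2,\dots,e_5,f_5;\\
&e_5,f_5,e_4,f_4,\dots,e_1,f_1;\\
&e^{(0)},e^{(1)},e^{(2)},f^{(0)},e^{(3)},e^{(4)},f^{(1)},f^{(2)},f^{(3)},f^{(4)}.
\end{aligned}$$

An element of $\mathfrak b_1\cap\mathfrak b_2$ acts by $e_i\mapsto\alpha_ie_i$ and $f_i\mapsto\beta_if_i+t_ie_i$. If it lies in $\mathfrak b_3$, the condition on $e^{(0)}$ makes all $\alpha_i$ equal. The condition on $f^{(0)}$ makes all $\beta_i$ equal and gives $t_i=f(z_i)$ with $\deg f\le2$. Conversely, such operators lie in $\mathfrak b_3$. Therefore
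$$\mathfrak b_1\cap\mathfrak b_2\cap\mathfrak b_3=\mathbb C\cdot1+\mathfrak m_0 .\tag{6.1}$$

Take $\mathfrak g=sl(V\oplus V\oplus V)$ with the trace form, and write its elements as $3\times3$ block matrices. Let $\mathfrak q$ and $\mathfrak u$ be the block upper triangular and strictly block upper triangular subalgebras. Put
$$\mathfrak b=\{y\in\mathfrak q:\ y_{jj}\in\mathfrak b_j,\ j=1,2,3\}.$$
Orthogonalizing the three bases gives a real orthogonal change of coordinates, after which $\mathfrak b$ is the standard Borel subalgebra. The symmetric realization consists of the symmetric matrices.

We let $G_0$ act in the same way on the three copies of $V$. Let $O$ be the orbit through the $G_0$-fixed point
$$x^0=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},$$
and put $\mathfrak m=\mathfrak m_0+\mathfrak u$ and $\Sigma=x^0+\mathfrak m^\perp$.

**Lemma 6.1.** *The subalgebra $\mathfrak m$ has dimension $304$ and is maximal $\omega_{x^0}$-isotropic in $\mathfrak b$. The orbit $O$ has dimension $320$, and its stabilizer has a one-dimensional maximal torus. Moreover, $\Sigma\subset\tilde O$.*

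*Proof.* An element $y\in\mathfrak b$ is $\omega_{x^0}$-orthogonal to $\mathfrak u$ exactly when $[y,x^0]\in\mathfrak q$, that is, when $y_{11}=y_{22}=y_{33}$. By (6.1) this means $y\in\mathfrak m$. Since $\mathfrak m_0$ commutes with $x^0$, the subalgebra $\mathfrak m$ is maximal isotropic. So $\dim O=2(464-304)=320$.

The Lie algebra of the stabilizer lies between $\mathfrak m_0$ and $\mathfrak m$. Both have one-dimensional maximal tori.

If $x\in\Sigma$, then $x_{11}+x_{22}+x_{33}$ is orthogonal to (6.1). It therefore lies in the sum of the nilradicals of the $\mathfrak b_j$. After subtracting an element of $\mathfrak n$ from $x$, we may assume that it is zero. For $y\in\mathfrak u$,
$$\operatorname{Ad}_{\exp y}x^0\equiv x^0+\operatorname{diag}(y_{12},\,y_{23}-y_{12},\,-y_{23})\pmod{\mathfrak u},$$
and hence $x\in\tilde O$. $\square$

*Remarks.* **1.** The real orbit through $x^0$ is dominant, with $u=\det x_{21}\det x_{32}$.

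**2.** The same construction applies to any three flags in a space of dimension at least two. For flags in general position the intersection in (6.1) consists of scalars, so the stabilizer contains no torus. These non-generic orbits fall under Theorem 1.2.

**6.2.** The point $x^0$ is not regular, so Lemma 2.1 does not apply at it. We shall reach it along a plane of regular elements.

Let $D_1$ be a diagonal $10\times10$ matrix with distinct entries. Let $D_2$ be the symmetric tridiagonal matrix with zero diagonal and ones next to it. Put
$$\Pi=\{x^0+\operatorname{diag}(D,-D,0):\ D=\zeta_1D_1+\zeta_2D_2,\ \zeta\in\mathbb C^2\}.$$
This plane lies in $\Sigma$ and consists of symmetric matrices, so it lies in the symmetric realization of $O$.

**Lemma 6.2.** *The points of $\Pi$ with sufficiently small $\zeta\ne0$ are regular.*

*Proof.* All eigenspaces of $D$ are one-dimensional. If $\zeta_2\ne0$, this is because $D$ is tridiagonal with nonzero off-diagonal entries. If $\zeta_2=0$, its eigenvalues are distinct.

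An eigenvector $(v_1,v_2,v_3)$ of $x^0+\operatorname{diag}(D,-D,0)$ with eigenvalue $z$ is determined by $v_3$, and
$$(D-zD^2)v_3=(2z-z^3)v_3 .$$
For small $\zeta$ the eigenvalue $z$ is bounded, and $t\mapsto t-zt^2$ is biholomorphic on a disc containing the spectrum of $D$. So $D-zD^2$ has the same eigenspaces as $D$. $\square$

## 7. Proof of Theorem 1.3

**7.1.** We first bound families of invariant functions near $x^0$.

**Proposition 7.1.** *Let $F_1,\dots,F_d$ be independent $\mathfrak b$-invariant holomorphic functions on a connected neighborhood of $x^0$ in $\tilde O$. If the matrix $(\{F_i,F_j\}^\sim)$ has generic rank $2\rho$, then $d-\rho\le159$.*

*Proof.* Let $W=\mathfrak q\cap\mathfrak g_0^\perp$. This is a $G_0$-module, and $\mathfrak m^\perp=\mathfrak m_0^\perp\oplus W$, where $\mathfrak m_0^\perp$ is taken inside $\mathfrak g_0$. The group $M_0$ fixes $x^0$ and acts linearly on $\Sigma-x^0$. So every homogeneous term of the Taylor series of $F_i|_\Sigma$ at $x^0$ is an $M_0$-invariant polynomial on $\mathfrak m_0^\perp\times W$.

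The locus where the $dF_i$ are dependent is a proper analytic subset, stable under the local action of $B$. By (2.2) the map $B\times\Sigma\to\tilde O$ is a submersion, so this locus does not contain the germ of $\Sigma$ at $x^0$. By Lemma 6.2, regular elements are dense in $\Sigma$. We can thus choose $x\in\Sigma$, arbitrarily close to $x^0$, such that:

- $x$ is regular;
- the $dF_i$ are independent at $x$;
- the $\mathfrak g_0$-component of $x-x^0$ is general.

Consider the subspaces
$$\mathcal L=\mathfrak m+\operatorname{Span}\{\nabla F_i(x)\},\qquad K=\{y\in\mathfrak g_0:\ \omega_x(y,\mathfrak m_0)=0\}.$$
A linear combination of the $\nabla F_i$ that lies in $\mathfrak m$ is orthogonal to $\mathfrak n$ and to $[\mathfrak b,x]$. By (2.2) it is the trivial combination. Hence $\dim\mathcal L=304+d$.

Since $\omega_x(\mathfrak m,\mathcal L)=0$, the rank of $\omega_x$ on $\mathcal L$ is at most $2\rho$. Suppose that $d-\rho\ge160$. Then $\mathcal L$ contains an isotropic subspace $\mathcal L_0$ of dimension $464=\dim\mathfrak b$. As $x$ is regular, $\mathcal L_0$ is maximal isotropic in $\mathfrak g$.

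For $y\in K$ we have $[y,x]=[y,x-x^0]\in\mathfrak m^\perp$, so $\omega_x(y,\mathfrak m)=0$. Proposition 5.1, applied to each term of the Taylor series, gives $\omega_x(y,\nabla F_i)=0$. Thus $K$ is $\omega_x$-orthogonal to $\mathcal L_0$. It follows that $K\subset\mathcal L_0$, and so $K$ is isotropic.

On the other hand, $\omega_x$ has rank $10$ on $\mathfrak g_0$, and $K$ has codimension at most $4$ in $\mathfrak g_0$. The rank of $\omega_x$ on $K$ is therefore at least $2$. This is a contradiction. $\square$

**7.2.** *Case (1).* Extend the $F_i$ holomorphically to a connected neighborhood of $x^0$ in the complex symmetric realization. The commutation relations and the generic ranks are unchanged.

Choose holomorphic coordinates $(\zeta,\eta)$ on $\tilde O$, centered at $x^0$, in which $\Pi=\{\eta=0\}$. For small $\varepsilon$, the sphere $\{|\zeta|=\varepsilon,\ \eta=0\}$ consists of regular points, by Lemma 6.2. By Lemma 2.1(3), each $F_i$ has a unique $\mathfrak b$-invariant extension at every point of this sphere. By uniqueness these germs fit together into a function on a neighborhood of the sphere in $\tilde O$.

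Since $\zeta$ ranges over $\mathbb C^2$, Hartogs' theorem with parameters extends this function to a domain $\{|\zeta|<\varepsilon',\ |\eta|<\varepsilon''\}$ with $\varepsilon'>\varepsilon$. The extensions are $\mathfrak b$-invariant by the identity theorem.

Near a point of the sphere, Lemma 2.1 shows that they are independent and that their bracket matrix has generic rank $2\rho$. The same then holds on the whole connected domain, and Proposition 7.1 applies.

**7.3.** *Case (2).* Now let $O$ be taken in the Kostant realization. We claim that the fiber of $a:B\times O\to\tilde O$ over a regular element $x$ is nonempty and connected.

Let $E_j\subset\mathbb C^{30}$ be the $B$-stable subspace of codimension $j$. An element $b$ with $b^{-1}xb\in\epsilon+\mathfrak b_-$ is determined by the line spanned by its last column $v$. The lines that occur are exactly those for which
$$\operatorname{Span}\{v,xv,\dots,x^{j-1}v\}\oplus E_j=\mathbb C^{30}\quad\text{for all }j.$$
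So the fiber is a Zariski open subset of a projective space. It remains to check that each of these conditions holds for some $v$.

The subspaces of codimension $j$ for which the condition fails for every $v$ form a closed subset of the Grassmannian. This subset is stable under the Zariski closure of $\exp(\mathbb Cx)$. If it were nonempty, Borel's fixed point theorem would give an $x$-invariant subspace $E$ in it. But a cyclic vector of $x$ remains cyclic in $\mathbb C^{30}/E$, and so satisfies the condition for $E$. This proves the claim.

By Lemma 2.1(2), the $F_i$ now descend to $B$-invariant holomorphic functions on the set of regular elements of $\tilde O$, which is connected. These functions are independent, and their bracket matrix has generic rank $2\rho$. They are defined near the sphere of section 7.2, so they extend to a neighborhood of $x^0$ as before. Proposition 7.1 gives $d-\rho\le159$.

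Together with Lemma 6.1, this proves Theorem 1.3. $\square$
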